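\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\TT}{\mathbb T}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Hopf polyads over arbitrary categories]{Hopf polyads and Hopf polyalgebras over arbitrary categories viewed as Hopf monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm identified Hopf polyads over \emph{groupoids}, Hopf categories and Hopf group monoids with Hopf monads in monoidal bicategories $\Span|\V$. We treat an arbitrary source category $D$. We describe the Hopf monads on all monoidales of $\Span|\V$ and find that they always have groupoid sources. We therefore introduce a monoidal bicategory $\Span_D|\V$, in which Hopf monads on a distinguished monoidale restrict to Hopf polyads over $D$. Every Hopf polyalgebra in a braided monoidal category arises in this way, from a Hopf monad on a naturally Frobenius opmap monoidale. For Hopf polyads on closed monoidal categories we find the exact obstruction. It vanishes for transitive r-exact Hopf polyads on autonomous categories, but not in general.
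\end{abstract}

\maketitle

\section{Introduction}

An opmonoidal monad on a monoidale in a monoidal bicategory is called a \emph{Hopf monad} when its fusion 2-cell is invertible \cite{CLS}. In $\Cat$ this is the notion of \cite{BLV}. On a \emph{naturally Frobenius opmap monoidale} the Hopf condition can be expressed by an antipode \cite{BoLa}, which makes such monoidales especially useful.

A \emph{Hopf polyad} \cite{Bru} is a lax functor from a small category $D$, its \emph{source}, to monoidal categories and opmonoidal functors, with invertible fusion operators. Its analogue in a braided monoidal category $V$ is a \emph{Hopf polyalgebra}. The arrows of $D$ need not be invertible. For example, a Hopf polyalgebra in sets is a functor $E\to D$, bijective on objects, for which all arrows of $E$ are cartesian.

B\"ohm \cite{Bo} constructed a monoidal bicategory $\Span|\V$ from any monoidal bicategory $\V$. She identified the Hopf polyads \emph{whose source is a groupoid} with the Hopf monads on certain monoidales in $\Span|\Cat$. In $\Span|V$ she did the same for Hopf categories \cite{BCV} and Hopf group monoids; these are the Hopf polyalgebras over indiscrete categories and over groups. Brugui\`eres' way of wrapping a Hopf polyad into a Hopf monad \cite[Section 5]{Bru} also requires a groupoid source, and the description of Hopf categories as oplax Hopf monoids \cite{BFVV} concerns indiscrete sources.

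Our purpose is to remove the restriction on the source. This cannot be done inside $\Span|\V$: in Section \ref{sec:all} we describe the Hopf monads on \emph{all} of its monoidales, and their underlying categories turn out to be groupoids. So we replace sets by presheaves on $D$. This gives a monoidal bicategory $\Span_D|\V$ with a monoidale $P$, which depends only on $D$ and on the monoidales carrying the polyad. A Hopf monad on $P$ is called \emph{complete} if its underlying span is $P\leftarrow P\times P\to P$. Some of its components form a Hopf polyad over $D$, its \emph{corner}. When $D$ is a groupoid, taking the corner is an equivalence, and the identifications of \cite{Bo} are recovered. For arbitrary $D$ we prove the following.
\begin{itemize}
\item[{---}] Let $V$ be a cocomplete closed braided monoidal category; every small braided monoidal category embeds in one. \emph{The Hopf polyalgebras over $D$ are precisely the corners of the complete Hopf monads on the naturally Frobenius opmap monoidale $P$ in $\Span_D|V$.} Their category embeds as a full coreflective subcategory of the category of these Hopf monads, and the embedding restricts to an equivalence between the transitive objects (Sections \ref{sec:main} and \ref{sec:transitive}). No flatness, transitivity or bijectivity of antipodes is needed for the embedding.
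\item[{---}] \emph{A Hopf polyad on closed monoidal categories is the corner of a complete Hopf monad, with values in some monoidal bicategory extending $\Cat$, if and only if all iterated internal homs of its free representations have invertible Hopf operators.} Profunctors then suffice as the extension (Section \ref{sec:closed}). The condition holds for every transitive r-exact Hopf polyad on autonomous categories, and for finite tensor categories no extension is needed (Section \ref{sec:autonomous}).
\item[{---}] \emph{There are Hopf polyads over the category $0\to1$ which are not such corners in any extension of $\Cat$} (Section \ref{sec:counter}). One is transitive and r-exact; another is r-exact and lives on autonomous categories.
\end{itemize}
So the unrestricted statement is true for polyalgebras and false for polyads. For polyads on monoidal categories which are not closed we only give a sufficient condition (Section \ref{sec:adjoints}).

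Several ingredients have precedents. Passing from a polyad to strict diagrams indexed by the categories $i/D$ follows Street's constructions on lax functors \cite{St} and the splitting of fibrations \cite{Gi}. Hopf envelopes are due to Takeuchi and Manin \cite{Ta,Ma}, and for Hopf categories to Gro{\ss}kopf and Vercruysse \cite{GV}. Over a field, a Hopf--Galois object extends to a bi-Galois object \cite{Sch} and to a cogroupoid \cite{Bi}. This is, dually, the prototype of our first result for the source $0\to1$. Section \ref{sec:descent} is a form of Hopf--Galois descent \cite{Schn}, and our use of Hopf operators follows \cite{BLV}. The main new step is in Section \ref{sec:galois}: the Hopf envelope does not change a representable module whose fusion maps are already invertible.

\section{The construction over an arbitrary category}

In what follows $D$ is a small category, with source and target maps $s,t$ and identities $e_i$. The coherence cells of the monoidal bicategory $\V$ are suppressed. Horizontal composition is written as juxtaposition. A dot denotes vertical composition, and also the composition of morphisms in $V$ and in the categories carrying a polyad. For 1-cells $X,Y$ with values in a monoidale $(C,m,u)$ we put $X\bullet Y:=m(X\ot Y)$. Accordingly, the product of a monoidal category $C$ is written $\bullet$, and its unit $I$.

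\subsection{Hopf polyads and Hopf monads}\label{sec:recall}
An \emph{opmonoidal polyad} $T$ over $D$ in $\V$ consists of monoidales $C_i$ for the objects $i$ of $D$, opmonoidal 1-cells $T_a:C_{s(a)}\to C_{t(a)}$ for its arrows, and opmonoidal 2-cells $\mu_{a,b}:T_aT_b\to T_{ab}$ and $\eta_i:1\to T_{e_i}$ which are associative and unital. A morphism of polyads on the same monoidales is a family of opmonoidal 2-cells $T_a\to T'_a$ preserving $\mu$ and $\eta$. We call $T$ a \emph{Hopf polyad} if the fusion 2-cells
\begin{equation}\label{eq:fusion}
T_a(X\bullet T_bY)\longrightarrow T_aX\bullet T_aT_bY\xrightarrow{1\bullet\mu_{a,b}}T_aX\bullet T_{ab}Y
\end{equation}
are invertible for all 1-cells $X,Y$; equivalently, for the identity 1-cells. A Hopf polyad over the terminal category is a \emph{Hopf monad}. Thus ``Hopf'' means left Hopf in the sense of \cite{BLV}. The right-handed results follow by reversing the monoidal products. The two-sided ones are discussed in Sections \ref{sec:closed} and \ref{sec:twosided}.

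We use the following from \cite[Section 2]{Bo}. The 0-cells, 1-cells and 2-cells of $\Span|\V$ are sets, spans and maps of spans, with elements labelled by 0-cells, 1-cells and 2-cells of $\V$, respectively. Labels are composed and tensored in $\V$. A 2-cell is invertible exactly when its underlying map is bijective and its labels are invertible. A monad is a category $E$ together with a lax functor $E\to\V$. A family of monoidales indexed by a set $X$ determines a \emph{diagonal} monoidale, with underlying spans $X=X\to X\times X$ and $X=X\to1$. The opmonoidal monads on it are the opmonoidal polyads on this family.

\subsection{Hopf monads on arbitrary monoidales in $\Span|\V$}\label{sec:all}
Take any monoidale in $\Span|\V$. Its multiplication is a span
$X\xleftarrow{o}\Sigma\xrightarrow{(l,r)}X\times X$ with labels $m_\sigma$. Let $T$ be an opmonoidal monad on it, with underlying category $E$. The binary part of the opmonoidal structure assigns to $\sigma\in\Sigma$ and to an arrow $f$ with source $o(\sigma)$ an element $f\sigma\in\Sigma$, arrows $f^l_\sigma:l(\sigma)\to l(f\sigma)$ and $f^r_\sigma:r(\sigma)\to r(f\sigma)$, and a 2-cell $T_fm_\sigma\to m_{f\sigma}(T_{f^l_\sigma}\ot T_{f^r_\sigma})$. The fusion 2-cell has underlying map
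\begin{equation}\label{eq:index}
(f,\sigma,g)\mapsto(f\sigma,f^l_\sigma,f^r_\sigma g),\qquad t(g)=r(\sigma),
\end{equation}
and labels
\begin{equation}\label{eq:labels}
T_fm_\sigma(1\ot T_g)\to m_{f\sigma}(T_{f^l_\sigma}\ot T_{f^r_\sigma}T_g)\to m_{f\sigma}(T_{f^l_\sigma}\ot T_{f^r_\sigma g}).
\end{equation}

Suppose that $T$ is Hopf, and put $S:=m(Tu\ot1)$. The opmonoidal structure gives 2-cells $\theta:T\cong Tm(u\ot1)\to ST$ and $\varepsilon:S\to m(u\ot 1)\cong1$, and counitality says that $\varepsilon T\cdot\theta=1$. Because of $\varepsilon$, the two legs of the span of $S$ are equal, and the underlying map of $\theta$ has the form $f\mapsto(\lambda(f),f)$. Precomposing the fusion 2-cell with $u\ot1$ gives $S\mu\cdot\theta T:TT\to ST$. Hence
$$(f,g)\mapsto(\lambda(f),fg)$$
is a bijection from composable pairs to the pairs $(z,k)$ in which $z$ is an element of $S$ lying over $t(k)$. For an arrow $f:x\to y$, let $(f',g')$ be the preimage of $(\lambda(f),1_y)$. Then $(f',g'f)$ and $(f,1_x)$ have the same image. So $f'=f$ and $g'f=1_x$, while $fg'=1_y$. Therefore $E$ is a groupoid.

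If $E$ is a groupoid, then $g\mapsto f^r_\sigma g$ is a bijection from the non-empty set of arrows into $r(\sigma)$ to the set of arrows into $r(f\sigma)$. So \eqref{eq:index} is bijective if and only if the map
\begin{equation}\label{eq:leg}
\{(f,\sigma)\mid s(f)=o(\sigma)\}\to\{(\tau,k)\mid t(k)=l(\tau)\},\qquad(f,\sigma)\mapsto(f\sigma,f^l_\sigma)
\end{equation}
is bijective. Thus, for an opmonoidal monad $T$ on any monoidale in $\Span|\V$, the following are equivalent.
\begin{itemize}
\item[{---}] $T$ is a Hopf monad.
\item[{---}] $E$ is a groupoid, \eqref{eq:leg} is bijective, and all 2-cells \eqref{eq:labels} are invertible.
\end{itemize}
On a diagonal monoidale \eqref{eq:leg} is always bijective and \eqref{eq:labels} is \eqref{eq:fusion}. This is the case treated in \cite[Section 3.4]{Bo}.

\subsection{The monoidal bicategory $\Span_D|\V$}
For a presheaf $X$ on $D$, an element $x\in X(j)$ and an arrow $d:i\to j$, we write $xd\in X(i)$ for the restriction.

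A {\bf 0-cell} of $\Span_D|\V$ is a presheaf $X$ whose elements are labelled by 0-cells $C_x$ of $\V$, with $C_{xd}=C_x$.

A {\bf 1-cell} $(X,C)\to(Y,C')$ is a span of presheaves $Y\xleftarrow{l}A\xrightarrow{r}X$ with labels $f_z:C_{r(z)}\to C'_{l(z)}$ for the elements $z$ of $A$, together with \emph{restriction} 2-cells $d^*:f_z\to f_{zd}$ satisfying $e_i^*=1$ and $(dd')^*=d'^*\cdot d^*$.

A {\bf 2-cell} is a map of spans $g:A\to A'$ with labels $f_z\to f'_{g(z)}$ commuting with the restrictions.

At each object $i$ of $D$ these data are cells of $\Span|\V$. We compose and tensor them there, and we compose and tensor the restrictions in $\V$. The coherence cells of $\Span|\V$ are built from those of $\Span$, which are natural in maps of sets, and those of $\V$, which are natural in 2-cells. So they are compatible with restriction, and their axioms can be checked at each $i$. Thus $\Span_D|\V$ is a monoidal bicategory, equal to $\Span|\V$ when $D$ is terminal. A 2-cell in it is invertible if and only if it is invertible at each $i$.

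\subsection{Complete monads and their corners}\label{sec:corner}
Fix monoidales $C_i$ in $\V$. Let $P$ be the presheaf
$$P(i):=\{a\mid s(a)=i\},$$
with restriction given by composition in $D$ and with $a$ labelled by $C_{t(a)}$. The diagonal monoidales on the sets $P(i)$, with identity restriction 2-cells, make $P$ a monoidale in $\Span_D|\V$.

An opmonoidal monad $\TT$ on $P$ is \emph{complete} if its underlying span is $P\leftarrow P\times P\to P$. By Section \ref{sec:recall} it consists of the following data. For each $i$ there is an opmonoidal polyad $\TT_i$ over the indiscrete category on $P(i)$, with components $\TT_i(a,b):C_{t(b)}\to C_{t(a)}$. For $d:i\to j$ there are opmonoidal 2-cells
$$d^*:\TT_j(a,b)\to\TT_i(ad,bd),$$
functorial in $d$ and preserving multiplications and units. By Section \ref{sec:all}, $\TT$ is a Hopf monad if and only if each $\TT_i$ is a Hopf polyad. A morphism of complete monads is an opmonoidal 2-cell preserving multiplication and unit.

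The \emph{corner} $T$ of $\TT$ has components $T_a:=\TT_{s(a)}(a,e_{s(a)})$. Its units are those of $\TT$. For $b:i\to j$ and $a\in P(j)$ its multiplication is
$$\TT_j(a,e_j)\,\TT_i(b,e_i)\xrightarrow{b^*1}\TT_i(ab,b)\,\TT_i(b,e_i)\xrightarrow{\mu}\TT_i(ab,e_i).$$
For $c:h\to i$, both ways of multiplying $T_aT_bT_c$ amount to applying $(bc)^*$ and $c^*$ to the first two factors and then multiplying in $\TT_h$. Unitality holds because $b^*$ preserves units. So $T$ is an opmonoidal polyad over $D$.

If $D$ is a groupoid, an opmonoidal polyad $T$ is the corner of the complete monad $\TT_i(a,b):=T_{ab^{-1}}$ with identity restrictions, and the two have the same fusion 2-cells. Conversely, the invertible 2-cells $b^*:\TT_{t(b)}(ab^{-1},e_{t(b)})\to\TT_i(a,b)$ identify any complete monad with the one built from its corner. Hence for a groupoid $D$ the corner gives an equivalence between the following categories.
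\begin{itemize}
\item[{---}] Complete Hopf monads on $P$ in $\Span_D|\V$.
\item[{---}] Hopf polyads over $D$ on the monoidales $C_i$.
\end{itemize}

\subsection{Corners of Hopf monads are Hopf polyads}\label{sec:modules}
Let $D$ be arbitrary again and let $\TT$ be a complete Hopf monad. A \emph{$\TT_i$-module} is a family of 1-cells $M_a:Z\to C_{t(a)}$, $a\in P(i)$, with associative and unital actions $\rho_{a,b}:\TT_i(a,b)M_b\to M_a$. The free modules are $L_cY:=(\TT_i(a,c)Y)_a$. For $d:i\to j$, the restrictions $d^*$ make $d_*M:=(M_{ad})_{a\in P(j)}$ a $\TT_j$-module.

We claim that for every module $M$ the \emph{Hopf operator}
$$\gamma^M:\TT_i(a,b)(X\bullet M_b)\to\TT_i(a,b)X\bullet\TT_i(a,b)M_b\xrightarrow{1\bullet\rho_{a,b}}\TT_i(a,b)X\bullet M_a$$
is invertible. It is natural in $M$, and for free modules it is a fusion 2-cell. The actions $\rho_{-,c}$ form a module morphism $L_cM_c\to M$, whose component at $c$ is split by $\eta$. Put
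$$\xi^M:=\TT_i(a,b)(1\bullet\rho_{b,a})\cdot(\gamma^{L_aM_a})^{-1}\cdot(1\bullet\eta).$$
Naturality of $\gamma$ along $\rho_{-,a}$ gives $\gamma^M\cdot\xi^M=1$. So $\xi^M\cdot\gamma^M$, which is natural in $M$, is the identity on free modules. By naturality along $\rho_{-,b}$, it fixes the split epimorphism $\TT_i(a,b)(1\bullet\rho_{b,b})$. Hence it is the identity for every $M$, as claimed.

For any opmonoidal polyad $T$, a \emph{representation at $i$} is a family of 1-cells $M_a:Z\to C_{t(a)}$, $a\in P(i)$, with associative and unital actions $T_bM_a\to M_{ba}$ (cf.\ \cite[Section 2.3]{Bru}). We call it \emph{regular} if its Hopf operators
$$h^M_{b,a}:T_b(X\bullet M_a)\to T_bX\bullet T_bM_a\to T_bX\bullet M_{ba}$$
are invertible. Those of the \emph{free} representation $F_iY:=(T_aY)_a$ are the 2-cells \eqref{eq:fusion}. So $T$ is Hopf if and only if its free representations are regular.

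Now let $T$ be the corner of $\TT$. A $\TT_i$-module $M$ \emph{restricts} to a representation of $T$, with actions
$$T_bM_a\xrightarrow{a^*1}\TT_i(ba,a)M_a\to M_{ba}.$$
The 2-cell $h^M_{b,a}$ is a Hopf operator of the module $a_*M$, and $L_{e_i}Y$ restricts to $F_iY$. This proves the following for every complete Hopf monad.
\begin{itemize}
\item[{---}] Its modules restrict to regular representations of its corner.
\item[{---}] Its corner is a Hopf polyad.
\end{itemize}

\section{Hopf polyads on monoidal categories as Hopf monads}

In this section $T$ is an opmonoidal polyad over $D$ in the 2-category $\Cat$ of small categories. An \emph{extension} of $\Cat$ is a monoidal pseudofunctor $\Phi:\Cat\to\W$ whose monoidal constraints are equivalences and which reflects the invertibility of 2-cells. We say that $T$ is \emph{realized in $\W$} if $\Phi T$ is isomorphic to the corner of a complete Hopf monad in $\Span_D|\W$.

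\subsection{Admissible families of representations}
Let $\Rep_i$ be the category of representations at $i$ whose components are objects $M_a$ of $C_{t(a)}$. It is monoidal under the componentwise product. The functors $U_aM:=M_a$ and $d_*M:=(M_{ad})_a$ are strict monoidal, $d_*$ is functorial in $d$, and $U_ad_*=U_{ad}$. There is an opmonoidal adjunction $F_i\dashv U_{e_i}$, whose counit is given by the actions $T_aM_{e_i}\to M_a$.

An \emph{admissible family} is a family of full subcategories $\B_i\subseteq\Rep_i$ which consist of regular representations, contain the unit and the free representations, and are closed under $\bullet$ and the functors $d_*$. The unit is regular, $d_*$ preserves regularity, and $h^{M\bullet N}=(h^M\bullet1)\cdot h^N$. So if $T$ is Hopf, the categories $\mathcal A_i$ of all regular representations form an admissible family.

\subsection{Complete Hopf monads from adjunctions}\label{sec:adjoints}
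A left adjoint $L$ of a strong monoidal 1-cell $U$ has a unique opmonoidal structure for which the unit and counit are opmonoidal \cite{Ke}. As in \cite{BLV}, call it a \emph{Hopf} left adjoint if
\begin{equation}\label{eq:hopfadj}
L(X\bullet UM)\to LX\bullet LUM\to LX\bullet M
\end{equation}
is invertible. We show that \emph{$T$ is realized in $\W$ whenever there is an admissible family for which every $\Phi U_a:\Phi\B_{s(a)}\to\Phi C_{t(a)}$ has a Hopf left adjoint.}

Omit $\Phi$ from the notation. Denote the adjunctions by $(L_a\dashv U_a,\eta_a,\varepsilon_a)$, and choose $L_{e_i}=F_i$. Put
$$\TT_i(a,b):=U_aL_b,$$
with multiplications $U_a\varepsilon_bL_c$ and units $\eta_a$. The fusion 2-cells of this opmonoidal polyad are obtained by applying $U_a$ to \eqref{eq:hopfadj} with $L=L_b$ and $M=L_cY$. So they are invertible.

For $d:i\to j$ and $b\in P(j)$ consider the opmonoidal 2-cell
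$$\lambda:L_b\xrightarrow{L_b\eta_{bd}}L_bU_bd_*L_{bd}\xrightarrow{\varepsilon_bd_*L_{bd}}d_*L_{bd}.$$
The triangle identities give
$$U_b\lambda\cdot\eta_b=\eta_{bd},\qquad d_*\varepsilon_{bd}\cdot\lambda U_{bd}=\varepsilon_bd_*,$$
and the first equality determines $\lambda$. Define $d^*:=U_a\lambda$. By the first equality, $d^*$ preserves units and is functorial in $d$. By the second, it preserves multiplications. So $\TT$ is a complete Hopf monad.

Its corner has components $U_aF_i=T_a$, with the original opmonoidal structures and units. By the second equality again, the multiplication of the corner for $b:i\to j$ is $U_a\varepsilon_{e_j}b_*F_i$. This is the action of $T_a$ on the component $T_b$ of $F_i$, which is $\mu_{a,b}$. So the corner is $T$.

\subsection{Hopf monads versus Hopf polyads on closed categories}\label{sec:closed}
Assume that each $C_i$ is left closed, so that $-\bullet Y\dashv[Y,-]$. Let $M,N$ be in $\Rep_i$, with $M$ regular. There is a unique action on $[M,N]:=([M_a,N_a])_a$ making the evaluation $[M,N]\bullet M\to N$ a morphism of representations, namely the transpose of
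\begin{equation}\label{eq:hom}
T_b[M_a,N_a]\bullet M_{ba}\xrightarrow{h^{-1}}T_b([M_a,N_a]\bullet M_a)\to T_bN_a\to N_{ba}.
\end{equation}
Indeed, after transposition and composition with the invertible Hopf operators, its associativity and unitality become those of $N$. In the same way, a family of morphisms $Q_a\to[M_a,N_a]$ respects the actions if and only if its transpose does. So $[M,-]$ is right adjoint to $-\bullet M$ on $\Rep_i$ (cf.\ \cite[Theorem 3.6]{BLV}). The representation $[M,N]$ need not be regular, even when $N$ is.

Suppose that $T$ is realized in $\W$ by $\TT$. Let $\B_i$ consist of those $M$ for which $\Phi M$ is the restriction of a $\TT_i$-module. By Section \ref{sec:modules} these are regular and include the free representations. Restriction commutes with $d_*$. It also commutes with products and units of modules, since the 2-cells $a^*$ are opmonoidal. So the family is admissible.

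Take $M,N$ in $\B_i$ and choose such module structures on them. The pseudofunctor $\Phi$ preserves the adjunctions $-\bullet M_a\dashv[M_a,-]$, and the Hopf operators $\gamma^M$ are invertible. So formula \eqref{eq:hom}, with $\TT_i$ and $\gamma$ in place of $T$ and $h$, makes $(\Phi[M_a,N_a])_a$ a $\TT_i$-module for which the evaluation is a module morphism. By the uniqueness above, applied in $\W$, this module restricts to $\Phi[M,N]$. Hence $\B_i$ is closed under internal homs.

For the converse, let $\Pro$ be the monoidal bicategory of profunctors with its 2-cells reversed. Its 1-cells $B\to C$ are the functors $B^{\mathrm{op}}\times C\to\mathsf{Set}$, and $\Phi G:=C(G-,-)$ defines an extension $\Cat\to\Pro$. For every functor $U:B\to C$, the 1-cell $\Phi U$ has the left adjoint $C(-,U-)$.

Suppose that an admissible family is closed under internal homs, and take $U=U_a:\B_i\to C=C_{t(a)}$. The 2-cell \eqref{eq:hopfadj} is given by the maps
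$$\int^{Q}C(X,UQ)\times\B_i(Q\bullet M,N)\to C(X\bullet UM,UN),\qquad(f,g)\mapsto Ug\cdot(f\bullet1).$$
We have $\B_i(Q\bullet M,N)\cong\B_i(Q,[M,N])$ and $U[M,N]=[UM,UN]$. So the coend is $C(X,[UM,UN])$, and the map is transposition. Hence $\Phi U_a$ has a Hopf left adjoint, and Section \ref{sec:adjoints} applies.

We have shown that for an opmonoidal polyad $T$ on left closed monoidal categories, over any source, the following are equivalent.
\begin{itemize}
\item[{---}] $T$ is realized in some extension of $\Cat$.
\item[{---}] $T$ is realized in $\Pro$.
\item[{---}] There is an admissible family closed under internal homs. That is, $T$ is Hopf, and every representation obtained from the units and the free ones by iterating $d_*$, $\bullet$ and $[-,-]$ is regular.
\end{itemize}
For biclosed categories the same proof characterizes the corners of two-sided Hopf monads. One requires regularity on both sides and closure under both internal homs.

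\subsection{Hopf polyads on autonomous categories}\label{sec:autonomous}
Following \cite{Bru}, $T$ is \emph{r-exact} if the categories $C_i$ have reflexive coequalizers, preserved by $\bullet$ and by the functors $T_a$. It is \emph{transitive} if each functor $T_aI\bullet-$ is conservative. Let $T$ be a transitive r-exact Hopf polyad.

The category $\mathcal A_i$ has reflexive coequalizers, computed componentwise. If $g$ is a morphism of $\mathcal A_i$ and $g_{e_i}$ is invertible, then naturality of $h_{a,e_i}$ shows that $T_aI\bullet g_a$ is invertible, and hence so is $g_a$. Thus $U_{e_i}:\mathcal A_i\to C_i$ is conservative, preserves reflexive coequalizers and has the left adjoint $F_i$. By the monadicity theorem, $\mathcal A_i$ is monoidally equivalent to the Eilenberg--Moore category of the Hopf monad $T_{e_i}$. (This is closely related to the fundamental theorem of Hopf polyads in \cite{Bru}.)

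Assume that the $C_i$ have left duals. The Eilenberg--Moore category of a left Hopf monad on such a category has left duals too \cite[Theorems 3.6 and 3.10]{BLV}. So every $M$ in $\mathcal A_i$ has a left dual $M^\vee$ in $\mathcal A_i$, which is also its dual in $\Rep_i$. Therefore $[M,N]\cong N\bullet M^\vee$ is regular for every regular $N$, and Section \ref{sec:closed} applies.

Suppose now that the $C_i$ are finite tensor categories over a field, that $T$ is two-sided Hopf, and that the $T_a$ are non-zero right exact linear functors. Since $T_aX$ is a retract of $T_aI\bullet T_aX$, the object $T_aI$ is non-zero, and so $T$ is transitive. The category $\mathcal A_i$ is finite abelian and has duals on both sides. The functor $U_a$ on it is right exact and commutes with duals, so it is exact and has a left adjoint in $\Cat$. This adjoint is Hopf because its image in $\Pro$ is. We obtain the following, for every source $D$.
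\begin{itemize}
\item[{---}] Every transitive r-exact Hopf polyad on categories with left duals is realized in $\Pro$.
\item[{---}] Every two-sided Hopf polyad of non-zero right exact linear functors between finite tensor categories is realized in $\Cat$.
\end{itemize}

\subsection{Hopf polyads which are not corners}\label{sec:counter}
Let $D$ have a single non-identity arrow $a:0\to1$, and let $T_{e_0}$ and $T_{e_1}$ be identity functors. Such a polyad is an opmonoidal functor $G=T_a:C_0\to C_1$. It is two-sided Hopf as soon as the binary part of the opmonoidal structure of $G$ is invertible. A representation at $0$ is a morphism $GM_{e_0}\to M_a$.

First let $G$ be the functor $X\mapsto X\times X$ on the cartesian closed category of finite sets. This polyad is transitive and r-exact. Taking $X=I$ in $h_{a,e_0}$ shows that a regular representation must be an isomorphism. The representation $[F_0Y,F_0Y]$ is a map $G[Y,Y]\to[GY,GY]$. If $Y$ has two elements, it goes from a set with $16$ elements to one with $256$. So it is not regular.

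Next let $C_0$ be the terminal category. Let $C_1$ be the poset of monotone maps $\mathbb Z\to\mathbb Z$ which are unbounded in both directions, with composition as its product. It has duals on both sides, given by adjoints \cite{La}. Let $G$ pick out $\sigma(n):=2\lfloor n/2\rfloor$. Since $\sigma\leq I$ and $\sigma\bullet\sigma=\sigma$, this defines a Hopf polyad, which is r-exact because the categories are posets. The component of $[F_0I,I]$ at $a$ is the map $\sigma^\vee(n)=2\lceil n/2\rceil$. Its Hopf operator is the inequality $\sigma\leq\sigma\bullet\sigma^\vee=\sigma^\vee$, which is strict.

By Section \ref{sec:closed}, neither polyad is realized in any extension of $\Cat$. Thus neither duals nor transitivity can be omitted from the first conclusion of Section \ref{sec:autonomous}.

\section{Hopf polyalgebras as Hopf monads on naturally Frobenius opmap monoidales}

Let $(V,\ot,K,c)$ be a cocomplete closed braided monoidal category, regarded as a monoidal bicategory with one 0-cell. Any small braided monoidal category embeds fully in such a category, by the Yoneda embedding and Day convolution. The results below apply to its Hopf polyalgebras through this embedding.

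All the $C_i$ are now the trivial monoidale. The multiplication and unit of $P$ then have left adjoints in $\Span_D|V$, namely the reversed spans labelled by $K$. The Frobenius 2-cells are invertible at each $i$ by \cite[Section 4.2]{Bo}. So $P$ is a naturally Frobenius opmap monoidale.

An opmonoidal polyad on these monoidales is a \emph{polybialgebra}: a family of comonoids $(H_a,\delta,\varepsilon)$ with associative and unital comonoid morphisms $\mu_{a,b}:H_a\ot H_b\to H_{ab}$ and $\eta_i:K\to H_{e_i}$. It is a \emph{Hopf polyalgebra} if the fusion morphisms
$$(1\ot\mu_{a,b})\cdot(\delta\ot1):H_a\ot H_b\to H_a\ot H_{ab}$$
are invertible. A polybialgebra over an indiscrete category is a \emph{semi-Hopf category}, that is, a category enriched in comonoids. So a complete opmonoidal monad on $P$ is a presheaf of semi-Hopf categories whose presheaf of objects is $P$.

\subsection{Convolution}\label{sec:conv}
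In a $V$-category $B$ we write $B(q,p)$ for the object of arrows from $p$ to $q$. For a comonoid $Q$, the morphisms $Q\to B(q,p)$ are the arrows $p\to q$ of an ordinary category, with composition $f*g:=\mu\cdot(f\ot g)\cdot\delta$. Convolution invertibility is preserved by $V$-functors and by precomposition with comonoid morphisms.

For $B=V$ the arrows are the morphisms $\rho:Q\ot N\to N'$. The assignment
$$\rho\mapsto\widehat\rho:=(1\ot\rho)\cdot(\delta\ot1)$$
is a functorial bijection onto the $Q$-colinear morphisms $Q\ot N\to Q\ot N'$. So $\rho$ is convolution invertible if and only if $\widehat\rho$ is invertible.

For a semi-Hopf category $A$, call a $V$-functor $A\to B$ \emph{regular} if its components are convolution invertible. A left $A$-module, that is, a $V$-functor $A\to V$, is therefore regular exactly when $\widehat\rho$ is invertible for all of its actions $\rho$. The identity of $A$ is regular precisely if $A$ has an antipode $S:A(q,p)\to A(p,q)$, that is, if $A$ is a \emph{Hopf category}.

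This happens if and only if all fusion morphisms $\widehat\mu:A(q,p)\ot A(p,r)\to A(q,p)\ot A(q,r)$ are invertible. Indeed, if the identity is regular, then so are the representable modules. Conversely, the inverses of the fusion morphisms are left colinear and right $A$-linear, so they are given by convolution with $S=(\varepsilon\ot1)\cdot\widehat\mu^{\,-1}\cdot(1\ot\eta_q)$. Thus complete Hopf monads on $P$ are presheaves of Hopf categories with presheaf of objects $P$.

\subsection{The Hopf envelope}\label{sec:envelope}
We need the envelope in a form suited to induction, and for a braided $V$. For a semi-Hopf category $A$, let $A'$ be the $V$-category with the same objects, generated by morphisms
$$\iota:A(q,p)\to A'(q,p),\qquad\bar\iota:A(q,p)\to A'(p,q).$$
The relations say that $\iota$ is a $V$-functor and that $\bar\iota$ is its convolution inverse. Explicitly, let $G$ be the $V$-graph of generators, with $G(q,p)=A(q,p)\amalg A(p,q)$, and let $R$ be the $V$-graph of relations. For $q\neq p$, the object $R(q,p)$ is the coproduct of the objects $A(q,r)\ot A(r,p)$. Then $A'$ is a reflexive coequalizer of the free $V$-categories on $G\amalg R$ and on $G$, and this coequalizer is computed on hom objects. Composition with $\iota$ is a bijection from $V$-functors $A'\to B$ to regular $V$-functors $A\to B$.

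The $V$-functor $(\iota\ot\iota)\cdot\delta:A\to A'\ot A'$ is regular. Indeed, its component on $A(q,p)$ is the convolution product $(\iota\ot\eta_q)*(\eta_p\ot\iota)$, and each factor is the image of the invertible $\iota$ under a $V$-functor $A'\to A'\ot A'$. The counit of $A$ is also regular. Both therefore extend to $A'$, and uniqueness of extensions gives the comonoid axioms. So $\iota:A\to A'$ is a morphism of semi-Hopf categories. By the same uniqueness, $A'$ is functorial in $A$, and every morphism from $A$ to a Hopf category extends uniquely to a morphism from $A'$.

Let $A^\infty$ be the colimit of $A\to A'\to A''\to\cdots$, computed on hom objects. The canonical $V$-functors from the terms of this sequence to $A^\infty$ are regular. Their convolution inverses are compatible, by uniqueness, and so they induce an antipode on $A^\infty$. Thus $A\mapsto A^\infty$ is left adjoint to the inclusion of Hopf categories in semi-Hopf categories, and it does not change the objects.

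\subsection{Galois descent}\label{sec:descent}
Let $H$ be a bimonoid. Let $Z$ and $N$ be comonoids with right $H$-actions $\nu$ which are comonoid morphisms, and let $\rho:Z\to N$ be an $H$-linear comonoid morphism. Write $\pi:Z\to Z/H$ for the coequalizer of $\nu$ and $1\ot\varepsilon:Z\ot H\to Z$. We show that \emph{if $\widehat\nu:N\ot H\to N\ot N$ is invertible, then so is}
\begin{equation}\label{eq:descent}
(\pi\ot\rho)\cdot\delta:Z\to(Z/H)\ot N.
\end{equation}

For any comonoid morphism $g:Q\to N$, Section \ref{sec:conv} shows that
$$\gamma_g:=\bigl(1\ot(\nu\cdot(g\ot1))\bigr)\cdot(\delta\ot1):Q\ot H\to Q\ot N$$
is invertible. Consider the diagram
$$\xymatrix@C=48pt{
Z\ot H\ot H\ar@<3pt>[r]^-{\nu\ot1}\ar@<-3pt>[r]_-{1\ot\mu}\ar[d]_{\gamma_{\rho\cdot\nu}}&Z\ot H\ar[r]^-\nu\ar[d]^{\gamma_\rho}&Z\ar@{-->}[d]\\
Z\ot H\ot N\ar@<3pt>[r]^-{\nu\ot1}\ar@<-3pt>[r]_-{1\ot\varepsilon\ot1}&Z\ot N\ar[r]_-{\pi\ot1}&(Z/H)\ot N.}$$
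The square with the upper arrows commutes because $\nu$ is a comonoid morphism. The square with the lower arrows commutes because $\rho$ is linear and the action on $N$ is associative. Both rows are coequalizers, so the dashed arrow is invertible. It equals $(\pi\ot1)\cdot\gamma_\rho\cdot(1\ot\eta)$, which is \eqref{eq:descent}.

\subsection{Regular representable modules and the Hopf envelope}\label{sec:galois}
Let $A$ be a semi-Hopf category with an object $e$ such that the module $N:=A(-,e)$ is regular. We prove that \emph{$\iota:A(p,e)\to A'(p,e)$ is invertible for all $p$, and the $A'$-module $A'(-,e)$ is again regular.} By induction it follows that
\begin{equation}\label{eq:column}
A(p,e)\to A^\infty(p,e)\quad\text{is invertible for all }p.
\end{equation}

Being regular, $N$ extends to an $A'$-module. The $A$-linear morphism $\iota:N\to A'(-,e)$ commutes with the convolution inverses of the $A$-actions, which are the actions of the generators $\bar\iota$. So it is $A'$-linear. Acting on $\eta_e:K\to N_e$ defines an $A'$-linear morphism $A'(-,e)\to N$. The two composites are linear and fix $\eta_e$, so they are identities. This proves the first assertion. We identify $A'(p,e)$ with $N_p$, and $A'(e,e)$ with the bimonoid $H:=A(e,e)$.

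For the second assertion, put $\sigma_p:=N_p/H$, and let $\kappa_p:\sigma_p\to K$ be induced by the counit of $N_p$. Let $\mathcal I_p$ be the class of objects $X$ of $V$ for which $\kappa_p\ot X$ is invertible. It is closed under isomorphisms and colimits. Thanks to the braiding, it is also closed under tensoring with arbitrary objects on either side.

The fusion morphisms $N_q\ot H\to N_q\ot N_q$ are invertible by assumption, so Section \ref{sec:descent} applies to each $N_q$. For the identity of $N_q$, the isomorphism \eqref{eq:descent} is a section of $\kappa_q\ot N_q$. Hence
\begin{equation}\label{eq:self}
N_q\in\mathcal I_q.
\end{equation}
Now let $B$ be either $A$ or $A'$, and apply Section \ref{sec:descent} to the composition $\mu:B(q,p)\ot N_p\to N_q$. This gives an isomorphism
$$B(q,p)\ot N_p\cong B(q,p)\ot\sigma_p\ot N_q,$$
whose composite with $1\ot\kappa_p\ot1$ is $\widehat\mu$. Therefore
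\begin{equation}\label{eq:criterion}
\widehat\mu:B(q,p)\ot N_p\to B(q,p)\ot N_q\ \text{ is invertible}\iff B(q,p)\ot N_q\in\mathcal I_p.
\end{equation}
The condition on the right involves only the underlying object of $B(q,p)$, so we can check it on a presentation. Put
$$\mathcal S(q,p):=\{X\mid X\ot N_q\in\mathcal I_p\ \text{ and }\ X\ot N_p\in\mathcal I_q\}.$$
These classes are symmetric in $p,q$ and closed under colimits. By \eqref{eq:self}, $\mathcal S(p,p)$ contains every object.

We have $A(q,p)\in\mathcal S(q,p)$. The first condition is \eqref{eq:criterion} for $B=A$. The second follows from $A(q,p)\ot N_p\cong A(q,p)\ot N_q$ and \eqref{eq:self}.

If $X\in\mathcal S(r,q)$ and $Y\in\mathcal S(q,p)$, then $X\ot Y\in\mathcal S(r,p)$. Indeed, since $X\ot N_r\in\mathcal I_q$, there is an isomorphism
$$X\ot Y\ot N_r\cong X\ot N_r\ot Y\ot\sigma_q.$$
The object $Y\ot\sigma_q$ is a coequalizer of two morphisms $Y\ot N_q\ot H\to Y\ot N_q$, so it lies in $\mathcal I_p$. Thus $X\ot Y\ot N_r\in\mathcal I_p$. The other condition is symmetric.

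It follows that $G(q,p)$ and $R(q,p)$ lie in $\mathcal S(q,p)$. So do the hom objects from $p$ to $q$ of the free $V$-categories in Section \ref{sec:envelope}, which are coproducts of tensor products along paths. So does their coequalizer $A'(q,p)$. By \eqref{eq:criterion} for $B=A'$, the module $A'(-,e)$ is regular.

\subsection{Hopf monads in $\Span_D|V$ versus Hopf polyalgebras}\label{sec:main}
Let $H$ be a polybialgebra over $D$. Define a semi-Hopf category $A_i$ with set of objects $P(i)$ by
$$A_i(b',b):=\coprod_{a\,:\,ab=b'}H_a,$$
with composition and units coming from $H$. For $d:i\to j$, let $d^*:A_j(b',b)\to A_i(b'd,bd)$ send the summand indexed by $a$ identically to the summand indexed by $a$. This is a complete opmonoidal monad $A$ on $P$, and its corner is $H$.

Let $B$ be a complete opmonoidal monad and $f$ a morphism from $H$ to its corner. The summand $H_a$ of $A_i(ab,b)$ is the image under $b^*$ of $A_{t(b)}(a,e_{t(b)})$. So a morphism $A\to B$ extending $f$ must be $b^*\cdot f_a$ on this summand. This formula commutes with restrictions, and it preserves compositions and units by the definition of the corner. So $f$ has a unique extension.

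The envelope is functorial and does not change objects. Hence $\mathbb H_i:=A_i^\infty$ defines a complete Hopf monad $\mathbb H$ on $P$. By Section \ref{sec:envelope}, the functor $H\mapsto\mathbb H$ is left adjoint to the corner functor on complete Hopf monads.

Suppose that $H$ is a Hopf polyalgebra. The fusion morphism of $A_i$ on $A_i(b',b)\ot A_i(b,e_i)$ is the coproduct, over all $a$ with $ab=b'$, of the fusion morphisms
$$H_a\ot H_b\to H_a\ot H_{b'}.$$
So the module $A_i(-,e_i)$ is regular. By \eqref{eq:column}, the unit $H_a\to\mathbb H_{s(a)}(a,e_{s(a)})$ of the adjunction is invertible. Together with Section \ref{sec:modules}, this shows that for a polybialgebra $H$ in $V$, over any category $D$, the following are equivalent.
\begin{itemize}
\item[{---}] $H$ is a Hopf polyalgebra.
\item[{---}] $H$ is isomorphic to the corner of a complete Hopf monad on the naturally Frobenius opmap monoidale $P$ in $\Span_D|V$.
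\item[{---}] The canonical morphism from $H$ to the corner of $\mathbb H$ is invertible.
\end{itemize}
Since the unit is invertible, $H\mapsto\mathbb H$ embeds the category of Hopf polyalgebras as a full coreflective subcategory of the category of complete Hopf monads. In particular, every Hopf polyalgebra acquires antipodes
$$H_a\to\mathbb H_{s(a)}(e_{s(a)},a),$$
although $D$ may have no arrow $a^{-1}$.

\subsection{The transitive case}\label{sec:transitive}
Call a polybialgebra $H$ \emph{transitive} if each functor $-\ot H_a$ is conservative. For vector spaces this means that all $H_a$ are non-zero. Call a complete Hopf monad transitive if its corner is.

In any Hopf category $B$ the morphism
$$(\mu\ot1)\cdot(1\ot\delta):B(q,p)\ot B(p,e)\to B(q,e)\ot B(p,e)$$
has the inverse $(\mu\ot1)\cdot(1\ot S\ot1)\cdot(1\ot\delta)$. Let $g:B\to B'$ be a morphism of transitive complete Hopf monads which is invertible on the corners. Taking $e=e_i$, we see that $g_i(a,b)\ot B_i(b,e_i)$ is invertible, and hence so is $g_i(a,b)$. This applies to the counit of the adjunction of Section \ref{sec:main} at any transitive complete Hopf monad. So, for any category $D$, the corner gives an equivalence between the following categories.
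\begin{itemize}
\item[{---}] Transitive complete Hopf monads on $P$ in $\Span_D|V$.
\item[{---}] Transitive Hopf polyalgebras over $D$ in $V$.
\end{itemize}
Without transitivity the corner need not determine the monad. For sets and the source $a:0\to1$, with $H_a=\emptyset$, the component at $(a,a)$ can be any group receiving a homomorphism from $H_{e_1}$.

\subsection{Two-sided Hopf polyalgebras}\label{sec:twosided}
Replacing $\delta$ by $c^{-1}\cdot\delta$ turns a semi-Hopf category $A$ into a semi-Hopf category $A^{\mathrm{cop}}$ for the inverse braiding. The right fusion morphisms of $A$ are the left fusion morphisms of $A^{\mathrm{cop}}$, followed by $c$. Suppose that $A(-,e)$ is regular over both $A$ and $A^{\mathrm{cop}}$.

By Section \ref{sec:galois}, neither of the steps $A\mapsto A'$ and $A\mapsto((A^{\mathrm{cop}})')^{\mathrm{cop}}$ changes the objects $A(p,e)$, and after either step the right hand side of \eqref{eq:criterion} holds. That condition involves neither the comultiplication nor the braiding. The proof of \eqref{eq:criterion} uses only the invertibility of $N_q\ot H\to N_q\ot N_q$, so it applies to the new semi-Hopf category with either comultiplication. Hence both steps preserve regularity on both sides. Alternating them and passing to the colimit gives a functorial envelope with both fusion morphisms invertible, for which \eqref{eq:column} still holds. Using this envelope in Section \ref{sec:main}, and Section \ref{sec:modules} on both sides, we find that the following notions coincide up to isomorphism.
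\begin{itemize}
\item[{---}] A Hopf polyalgebra over $D$ whose right fusion morphisms are also invertible.
\item[{---}] The corner of a complete two-sided Hopf monad on $P$ in $\Span_D|V$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BCV} E. Batista, S. Caenepeel and J. Vercruysse, \emph{Hopf categories}, Algebr. Represent. Theory 19 (2016), 1173--1216.

\bibitem{Bi} J. Bichon, \emph{Hopf-Galois objects and cogroupoids}, arXiv:1006.3014.

\bibitem{Bo} G. B\"ohm, \emph{Hopf polyads, Hopf categories and Hopf group monoids viewed as Hopf monads}, Theory Appl. Categ. 32 (2017), 1229--1257; arXiv:1611.05157.

\bibitem{BoLa} G. B\"ohm and S. Lack, \emph{Hopf comonads on naturally Frobenius map-monoidales}, J. Pure Appl. Algebra 220 (2016), 2177--2213.

\bibitem{Bru} A. Brugui\`eres, \emph{Hopf polyads}, arXiv:1511.04639.

\bibitem{BLV} A. Brugui\`eres, S. Lack and A. Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. 227 (2011), 745--800.

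\bibitem{BFVV} M. Buckley, T. Fieremans, C. Vasilakopoulou and J. Vercruysse, \emph{Oplax Hopf algebras}, arXiv:1710.01465.

\bibitem{CLS} D. Chikhladze, S. Lack and R. Street, \emph{Hopf monoidal comonads}, Theory Appl. Categ. 24 (2010), 554--563.

\bibitem{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem{GV} P. Gro{\ss}kopf and J. Vercruysse, \emph{Free and co-free constructions for Hopf categories}, arXiv:2305.03120.

\bibitem{Ke} G. M. Kelly, \emph{Doctrinal adjunction}, Lecture Notes in Math. 420, Springer, 1974, 257--280.

\bibitem{La} J. Lambek, \emph{Type grammar revisited}, Lecture Notes in Comput. Sci. 1582, Springer, 1999, 1--27.

\bibitem{Ma} Yu. I. Manin, \emph{Quantum groups and non-commutative geometry}, CRM, Montr\'eal, 1988.

\bibitem{Sch} P. Schauenburg, \emph{Hopf bi-Galois extensions}, Comm. Algebra 24 (1996), 3797--3825.

\bibitem{Schn} H.-J. Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. 72 (1990), 167--195.

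\bibitem{St} R. Street, \emph{Two constructions on lax functors}, Cahiers Topologie G\'eom. Diff\'erentielle 13 (1972), 217--264.

\bibitem{Ta} M. Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan 23 (1971), 561--582.

\end{thebibliography}

\end{document}
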